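# All automorphisms of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ can be trivial for inaccessible $\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellner, Shelah and Tănasie proved that for inaccessible $\lambda$ it is consistent that every automorphism of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ is *densely* trivial. We prove that it is consistent that every automorphism is *trivial*. Moreover, $2^\lambda$ can be arbitrarily large and $\lambda$ can be supercompact. The result holds for every uncountable $\lambda=\lambda^{<\lambda}$, including $\omega_1$ under CH.

## 1. Introduction

Let $\lambda$ be regular and uncountable, and let $B_\lambda=\mathcal P(\lambda)/[\lambda]^{<\lambda}$. An automorphism of $B_\lambda$ is *trivial* if it has the form $[z]\mapsto[g^{-1}[z]]$ for some $g:\lambda\to\lambda$. Equivalently, it is induced by a permutation of $\lambda$ [KST, §2].

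### Previous results

For strongly inaccessible $\lambda$, the best rigidity theorem I know of is due to Kellner, Shelah and Tănasie [KST, Theorem 5.2]. Assuming $2^\lambda=\lambda^+$, they force that $2^\lambda=\lambda^{++}$ and that every automorphism of $B_\lambda$ is *densely trivial*: each set of size $\lambda$ has a subset of size $\lambda$ on which the automorphism is trivial.

Full triviality was known for $\lambda$ below the continuum, under forms of Martin's Axiom. See Larson and McKenney [LM] and [KST, Theorem 3.1].

In the other direction, Kellner and Shelah [KS], strengthening results of Shelah–Steprāns and of [KST], showed that $B_\lambda$ has a nowhere trivial automorphism if $\lambda$ is inaccessible and $2^\lambda=\lambda^+$. They also forced such an automorphism with $2^\lambda$ large. Poór and Zhang [PZ] forced one that is induced by an automorphism of $\mathcal P(\lambda)/\mathrm{Fin}$.

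### New results

**Theorem A.** Let $\lambda$ be uncountable, with $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. Let $\mu$ be $\lambda^{++}$, or any infinite cardinal with $\mu^{\lambda^+}=\mu$. There is a ${<}\lambda$-directed closed, $\lambda^{++}$-cc, cofinality-preserving poset which forces that $2^\lambda=\mu$ and that **every automorphism of $B_\lambda$ is trivial**.

**Corollary B.**

1. The statement "$\lambda$ is inaccessible, $2^\lambda=\lambda^{++}$, and every automorphism of $B_\lambda$ is trivial" is equiconsistent with an inaccessible cardinal. One can also make $2^\lambda$ arbitrarily large.
2. Relative to a supercompact cardinal, it is consistent that $\lambda$ is supercompact and every automorphism of $B_\lambda$ is trivial.
3. It is consistent with CH that every automorphism of $\mathcal P(\omega_1)/[\omega_1]^{\le\aleph_0}$ is trivial.

*Proof.* For (1) and (3), apply Theorem A over $L$. For (2), make the supercompactness of $\lambda$ indestructible under ${<}\lambda$-directed closed forcing [L]. Force $2^\lambda=\lambda^+$ with $\mathrm{Add}(\lambda^+,1)$, and then apply Theorem A. ∎

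By [KS], the value $\lambda^{++}$ in (1) is the least possible.

### Method and credits

We iterate Silver-type forcings whose conditions leave a set $\bigcup_{\delta\in C}[\delta,h(\delta))$ undecided, where $C$ is a club. We show that for every $h$, every automorphism is trivial on an entire set of this form. A well-foundedness argument then covers $\lambda$ by countably many such sets.

Reflecting an automorphism to an intermediate model and examining the image of a generic set is an idea of Shelah [S]. It is used with Silver-like forcings in [SS] and [KST], and [KST] also uses the device of copying a given set into part of the generic. Lemma 2.2 adapts the classical theorem on continuous liftings (see [V]). Point-separating families are used as in Lemma 2.5 in [LM] and [KST]. Fusion guided by $\diamondsuit$ follows Baumgartner and Kanamori (see [K]). The iteration has partial memory in Shelah's sense; compare also [GJ]. All the lemmas we need are proved below.

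## 2. Criteria for triviality

Throughout, $\lambda=\lambda^{<\lambda}$ is uncountable. A set is *small* if it has size ${<}\lambda$, and *large* otherwise. The relations $=^*$ and $\subseteq^*$ are modulo small sets. We identify subsets of $N$ with elements of $2^N$. Two partial functions are *compatible* if their union is a function.

The basic open sets of $2^N$ are $O_\sigma=\{z:\sigma\subseteq z\}$, for small partial functions $\sigma:N\rightharpoonup2$. We use the Baire theorem: if $\lambda$ many closed sets cover $O_\sigma$, then one of them contains $O_{\sigma'}$ for some $\sigma'\supseteq\sigma$. Otherwise an increasing $\lambda$-sequence of extensions of $\sigma$ would produce a point outside all of them.

A *lifting* is a map $\pi:\mathcal P(\lambda)\to\mathcal P(\lambda)$ that represents an automorphism of $B_\lambda$. Modulo small sets, it preserves unions of fewer than $\lambda$ sets, because these are suprema in $B_\lambda$. A partial function $g:\lambda\rightharpoonup\lambda$ *induces $\pi$ on $X$* if
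$$\pi(z)=^*\pi(X)\cap g^{-1}[z]\qquad\text{for all }z\subseteq X.$$
If such a $g$ exists, $\pi$ is *trivial on $X$*. After a small modification, we may then take $g:\pi(X)\to X$. Triviality on $\lambda$ is triviality of the automorphism.

**Lemma 2.1.** Let $\pi$ be a lifting.

(a) If $g$ induces $\pi$ on $X$ and $N\subseteq^*X$, then $g$ induces $\pi$ on $N$.

(b) If every large subset of $X$ has a large subset on which $g$ induces $\pi$, then $g$ induces $\pi$ on $X$.

(c) The sets on which $\pi$ is trivial include the small sets and are closed under countable unions.

*Proof.* (a) We have $\pi(N)\subseteq^*\pi(X)\subseteq^*g^{-1}[X]$. So for $z\subseteq N$,
$$\pi(z)=^*\pi(N)\cap\pi(z\cap X)=^*\pi(N)\cap g^{-1}[z].$$

(b) Suppose $z\subseteq X$ and $Y=\pi(z)\mathbin\triangle(\pi(X)\cap g^{-1}[z])$ is large. Since $Y\subseteq^*\pi(X)$, there is a large $N\subseteq X$ with $\pi(N)\subseteq^*Y$ on which $g$ induces $\pi$. Then
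$$\pi(N)\cap\pi(z)=^*\pi(N\cap z)=^*\pi(N)\cap g^{-1}[z].$$
So $\pi(N)\cap Y$ is small, a contradiction.

(c) The claim about small sets is clear. By (a), it suffices to consider disjoint sets $X_n$ with witnesses $g_n$. Choose disjoint $Y_n\subseteq g_n^{-1}[X_n]$ with $Y_n=^*\pi(X_n)$. Then $\bigcup_n g_n{\restriction}Y_n$ induces $\pi$ on $\bigcup_nX_n$. ∎

**Lemma 2.2.** Let $\pi$ be a lifting, $N\subseteq\lambda$ large, and $O_\sigma\subseteq2^N$ basic open. Suppose $F:O_\sigma\to2^\lambda$ satisfies $F(z)=^*\pi(z)$ for all $z$, and each map $z\mapsto F(z)(\eta)$ is locally constant. Then $\pi$ is trivial on $N$.

*Proof.* By overwriting arguments with $\sigma$, we may assume that $F$ is defined on all of $2^N$. Use the Boolean ring operations. For $\gamma<\lambda$, consider the set of pairs $(a,b)$ such that
$$F(a+b)=F(a)+F(b)\quad\text{and}\quad F(ab)=F(a)F(b)$$
hold at all coordinates $\eta\ge\gamma$. These sets are closed and cover $2^N\times2^N$. So for some $\gamma$ the set contains a product $O_{\sigma_1}\times O_{\sigma_2}$, where $\sigma_1,\sigma_2$ have the same small domain $E$.

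Put $N'=N\setminus E$, $\sigma_3=\sigma_1+\sigma_2$ and $\sigma_4=\sigma_1\sigma_2$. For $a\in2^{N'}$ let $f^k_\eta(a)=F(\sigma_k\cup a)(\eta)$. For $\eta\ge\gamma$,
$$f^3_\eta(a+b)=f^1_\eta(a)+f^2_\eta(b),\qquad f^4_\eta(ab)=f^1_\eta(a)f^2_\eta(b).$$
Let $M$ be the set of $\eta\ge\gamma$ with $f^k_\eta(0)=0$ and $f^k_\eta(1)=1$ for all four $k$. Then $M=^*\pi(N)$. For $\eta\in M$, substituting $0$ and $1$ shows that the four functions coincide. Hence they are the characteristic function of an ultrafilter $U_\eta$ on $N'$, and
$$\pi(a)=^*\{\eta\in M:a\in U_\eta\}\qquad(a\subseteq N').\tag{1}$$
By local constancy at $0$, each $U_\eta$ contains a small set. By (1), each small set belongs to $U_\eta$ for fewer than $\lambda$ many $\eta$.

Suppose $U_\eta$ is nonprincipal for $\lambda$ many $\eta$. We can then recursively choose such indices $\eta_i$, for $i<\lambda$, and pairwise disjoint small sets $S_i\in U_{\eta_i}$. Let $Y=\{\eta_i:i<\lambda\}$, and take $a\subseteq N'$ with $\pi(a)=^*Y$. By (1), $a$ meets almost every $S_i$. Let $b$ consist of one point from each nonempty $a\cap S_i$. Then $\pi(b)$ is large and $\pi(b)\subseteq^*Y$. But $b\notin U_{\eta_i}$ for all $i$, contradicting (1).

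So almost every $U_\eta$ is principal, say at $g(\eta)$. By (1), $g$ induces $\pi$ on $N'$, and hence on $N$. ∎

Call an ideal $\mathcal I$ on $X\subseteq\lambda$ *suitable* if:

- it contains all small subsets of $X$;
- every large subset of $X$ has a large subset in $\mathcal I$;
- any $\lambda$ members of $\mathcal I$ have a $\subseteq^*$-upper bound in $\mathcal I$.

**Proposition 2.3.** Let $\pi$ be a lifting and $\mathcal I$ a suitable ideal on a large set $X$. Let $T$ be a family of at most $\lambda$ sets. Suppose that each $t\in T$ is assigned a small partial function $x_t:X\rightharpoonup2$ and a partial function $y_t:\lambda\rightharpoonup2$, both $\subseteq$-monotone in $t$. For $N\in\mathcal I$ and $z\in2^N$, put
$$T_z=\{t\in T:x_t\text{ is compatible with }z\}.$$
Assume that for all such $N$ and $z$, the set $T_z$ is nonempty and each $t\in T_z$ satisfies the following.

- **(R1)** For every small $E\subseteq\lambda$, some $t'\supseteq t$ in $T_z$ has $E\cap X\subseteq\operatorname{dom}x_{t'}$ and $E\subseteq\operatorname{dom}y_{t'}$.
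- **(R2)** There are $t'\supseteq t$ in $T_z$ and $\gamma<\lambda$ such that, for every $t''\supseteq t'$ in $T_z$, the function $y_{t''}$ agrees with $\pi(z)$ on $\operatorname{dom}(y_{t''})\cap\pi(N)\setminus\gamma$.

Then $\pi$ is trivial on $X$.

*Proof.* For $t\in T$, define a partial function $g^t$ as follows. Put $g^t(\eta)=\xi$ if $\xi\in X\setminus\operatorname{dom}x_t$ and $y_{t'}(\eta)=x_{t'}(\xi)$ for every $t'\supseteq t$ for which both sides are defined. There is at most one such $\xi$: given two candidates $\xi\ne\xi'$, apply (R1) with $z=\{(\xi,0),(\xi',1)\}$.

*Claim. For every large $N\in\mathcal I$, some $g^t$ induces $\pi$ on $N$.*

Let $K_{t,\gamma}$ be the set of $z\in2^N$ such that $t\in T_z$ and the functions
$$y_{t'}{\restriction}(\pi(N)\setminus\gamma)\qquad(t\subseteq t'\in T_z)\tag{2}$$
are pairwise compatible. The condition "$t'\in T_z$" is clopen in $z$, so $K_{t,\gamma}$ is closed. By (R2), these sets cover $2^N$. Fix $t,\gamma,\sigma$ with $O_\sigma\subseteq K_{t,\gamma}$.

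For $z\in O_\sigma$, let $F(z)$ be the union of the functions (2), extended by $0$ outside $\pi(N)\setminus\gamma$. By (R1), $F(z)$ is total. Each value is witnessed by a single $t'$, so each coordinate of $F$ is locally constant. By (R2) and (R1), $F(z)=^*\pi(z)$. Lemma 2.2 gives $g:\pi(N)\to N$ inducing $\pi$ on $N$.

Apply the Baire theorem again. After extending $\sigma$ and increasing $\gamma$, we have
$$F(z)(\eta)=z(g(\eta))\qquad\text{for all }z\in O_\sigma\text{ and }\eta\in\pi(N)\setminus\gamma.$$
By (R1), choose $t_1\supseteq t$ with $\sigma\subseteq x_{t_1}$. Every $t'\supseteq t_1$ belongs to $T_z$ for some $z\in O_\sigma$. Therefore $y_{t'}(\eta)=x_{t'}(g(\eta))$ whenever $\eta\in\pi(N)\setminus\gamma$ and both sides are defined. So $g^{t_1}$ agrees with $g$ on $\pi(N)$, except on the small set $\gamma\cup g^{-1}[\operatorname{dom}x_{t_1}]$. This proves the claim.

Suppose that each $g^t$ fails to induce $\pi$ on some $N_t\in\mathcal I$. A $\subseteq^*$-upper bound in $\mathcal I$ of all the $N_t$ contradicts the claim and Lemma 2.1(a). Thus a single $g^t$ induces $\pi$ on every member of $\mathcal I$. By Lemma 2.1(b), it induces $\pi$ on $X$. ∎

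Let $H$ be the set of nondecreasing $h:\lambda\to\lambda$ with $h(\delta)>\delta$ for all $\delta$. For $h\in H$ and a club $C\subseteq\lambda$, put
$$X(h,C)=\bigcup_{\delta\in C}[\delta,h(\delta)).$$
Let $\mathcal I_h$ consist of the subsets of $\lambda$ that are disjoint from some $X(h,C)$. This is a proper ideal. It contains the small sets and is closed under unions of fewer than $\lambda$ sets.

The ideal $\mathcal I_h$ is suitable. Given a large $Y$, choose $C$ so that $Y$ meets $[h(\delta),\delta')$ whenever $\delta<\delta'$ are consecutive in $C$. Then $Y\setminus X(h,C)$ is large. If $C$ is the diagonal intersection of clubs $C_i$, for $i<\lambda$, then $X(h,C)\subseteq^*X(h,C_i)$ for every $i$. This gives the upper bounds. It follows that $\mathcal I_h\cap\mathcal P(X)$ is suitable on $X$, for any $X$.

**Lemma 2.4.** Let $\pi$ be a lifting. Suppose that for every $h\in H$ there is a club $C$ such that $\pi$ is trivial on $X(h,C)$. Then $\pi$ is trivial on $\lambda$.

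*Proof.* Put $C_0=\lambda$. Given a club $C_n$ containing $0$, let $h_n(\delta)=\min(C_n\setminus(\delta+1))$. Choose a club $C_{n+1}\subseteq C_n$ containing $0$ such that $\pi$ is trivial on $X(h_n,C_{n+1})$.

Fix $\xi<\lambda$. The ordinals $\delta_n=\max(C_n\cap(\xi+1))$ are nonincreasing, so $\delta_n=\delta_{n+1}$ for some $n$. Then $\delta_n\in C_{n+1}$ and $\delta_n\le\xi<h_n(\delta_n)$. Hence $\lambda=\bigcup_nX(h_n,C_{n+1})$, and Lemma 2.1(c) applies. ∎

The next lemma is needed only when $\lambda$ is not inaccessible.

**Lemma 2.5.** Suppose $2^\theta\ge\lambda$ for some $\theta<\lambda$, and every lifting is trivial on some large set. Then every lifting is trivial on $\lambda$.

*Proof.* Let $\pi$ be a lifting and $Y\subseteq\lambda$ large. Take bijections $j:\lambda\to Y$ and $k:\lambda\to\pi(Y)$. Applying the hypothesis to the lifting $z\mapsto k^{-1}[\pi(j[z])]$ shows that $\pi$ is trivial on a large subset of $Y$.

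Fix sets $A_i$, for $i<\theta$, that separate the points of $\lambda$. Let $g(\eta)$ be the unique $\xi$, if there is one, such that $\xi\in A_i\Leftrightarrow\eta\in\pi(A_i)$ for all $i$. If $g_N:\pi(N)\to N$ induces $\pi$ on $N$, then $g_N^{-1}[A_i]=^*\pi(N)\cap\pi(A_i)$ for each $i$. So $g_N=g$ almost everywhere on $\pi(N)$, and $g$ induces $\pi$ on $N$. Now apply Lemma 2.1(b). ∎

## 3. The forcing

Assume the hypotheses of Theorem A. The poset $\mathrm{Add}(\lambda,1)$ is ${<}\lambda$-directed closed, has size $\lambda$, preserves cofinalities and these hypotheses, and forces $\diamondsuit_\lambda$. We may therefore assume $\diamondsuit_\lambda$. Fix functions $d_\delta:\delta\times\delta\to2$ such that every $e:\lambda\times\lambda\to2$ satisfies $e{\restriction}(\delta\times\delta)=d_\delta$ for stationarily many $\delta$.

**Lemma 3.1.** There are $u_\alpha\subseteq\alpha$ and $h_\alpha\in H$, for $\alpha<\mu$, with the following properties. We have $|u_\alpha|\le\lambda^+$, and $\beta\in u_\alpha$ implies $u_\beta\subseteq u_\alpha$. Moreover:

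$(\dagger)$ For every $h\in H$ and $\Gamma:[\mu]^{\le\lambda}\to[\mu]^{\le\lambda^+}$, there is $\beta$ such that $h_\beta=h$ and $\Gamma(a)\subseteq u_\beta$ for all $a\in[u_\beta]^{\le\lambda}$.

*Proof.* Note that $|H|=(\lambda^+)^\lambda=\lambda^+$.

If $\mu=\lambda^{++}$, let $u_\alpha=\alpha$, and let each $h$ occur on a stationary set of ordinals of cofinality $\lambda^+$. Given $\Gamma$, there are club many $\beta$ such that $\Gamma(a)\subseteq\beta$ for all bounded $a\in[\beta]^{\le\lambda}$. This gives $(\dagger)$.

If $\mu^{\lambda^+}=\mu$, then $\operatorname{cf}\mu>\lambda^+$. List all pairs in $[\mu]^{\le\lambda^+}\times H$ as $(A_\alpha,h_\alpha)_{\alpha<\mu}$, each cofinally often. Put $u_\alpha=A_\alpha$ if $A_\alpha\subseteq\alpha$ and $u_\beta\subseteq A_\alpha$ for all $\beta\in A_\alpha$. Otherwise put $u_\alpha=\emptyset$. Given $\Gamma$, a chain of length $\lambda^+$ produces a set $A$ of size at most $\lambda^+$ that is closed under $\Gamma$ and under $\alpha\mapsto u_\alpha$. Take $\beta>\sup A$ with $(A_\beta,h_\beta)=(A,h)$. ∎

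Call $A\subseteq\mu$ *closed* if $u_\alpha\subseteq A$ for all $\alpha\in A$. Every $u_\alpha$ and every ordinal $\le\mu$ is closed. Let $S_h$ be the set of partial functions $\lambda\rightharpoonup2$ with domain in $\mathcal I_h$.

We define $P_A$, for closed $A$, by recursion on the coordinates. A condition is a function $p$ with $\operatorname{dom}p\in[A]^{\le\lambda}$ such that, for each $\alpha\in\operatorname{dom}p$:

- $p(\alpha)$ is a nice $P_{u_\alpha}$-name for a subset of $\lambda\times2$;
- $p{\restriction}u_\alpha$ forces in $P_{u_\alpha}$ that $p(\alpha)\in S_{h_\alpha}$, as computed in that extension.

Put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q{\restriction}u_\alpha\Vdash q(\alpha)\supseteq p(\alpha)$ for all $\alpha\in\operatorname{dom}p$. Let $P=P_\mu$. We identify names that are forced to be equal, and read $p(\alpha)$ as $\emptyset$ when $\alpha\notin\operatorname{dom}p$.

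The first two facts below follow directly by induction on the coordinates.

**(P1)** If $A$ is closed, $q\in P_A$ and $q\le p{\restriction}A$, then $q\cup p{\restriction}(\mu\setminus A)$ is a condition below $p$ and $q$. Hence $P_A$ is a complete subforcing of $P$. Any $P_A$-generic filter containing $p{\restriction}A$ extends, by further forcing, to a $P$-generic filter containing $p$. If $p$ forces an absolute statement about $P_A$-names, then so does $p{\restriction}A$.

**(P2)** The coordinatewise union of a small directed set of conditions is a condition below all of them. So each $P_A$ is ${<}\lambda$-directed closed.

For a generic $G$, put $G_A=G\cap P_A$. Let $c_\alpha=\bigcup_{p\in G}p(\alpha)[G]\in2^\lambda$, and write $c(\alpha,\xi)=c_\alpha(\xi)$.

**(P3)** If $\alpha\in\operatorname{dom}r$, $\sigma$ is a $P_{u_\alpha}$-name, and $r\Vdash\sigma\subseteq c_\alpha$, then $r{\restriction}u_\alpha\Vdash\sigma\subseteq r(\alpha)$. Consequently, $p\in G$ if and only if $p(\alpha)[G]\subseteq c_\alpha$ for all $\alpha\in\operatorname{dom}p$.

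Indeed, if the first assertion failed, we could strengthen $r{\restriction}u_\alpha$ to force $(\xi,i)\in\sigma\setminus r(\alpha)$, and then add $(\xi,1-i)$ to $r(\alpha)$.

### Nodes

A *pattern* is a small partial function $s:\mu\times\lambda\rightharpoonup2$. By (P2), no new patterns are added. Write $s_\alpha(\xi)=s(\alpha,\xi)$ and $s{\restriction}A=s{\restriction}(A\times\lambda)$.

If $\operatorname{dom}s\subseteq\operatorname{dom}p\times\lambda$, define $p^s(\alpha)=p(\alpha)\cup s_\alpha$ for $\alpha\in\operatorname{dom}p$. Call $s$ a *node of $p$* if $p^s$ is a condition. In that case $p^s\le p$, and
$$p^s\in G\iff p\in G\text{ and }s\subseteq c.$$
A condition has at most $\lambda$ nodes. By induction on the coordinates, a union of fewer than $\lambda$ pairwise compatible nodes is a node. If $A$ is closed and $s$ is a node of $p$, then $s{\restriction}A$ is a node of $p{\restriction}A$. By (P1), every node of $p{\restriction}A$ is a node of $p$.

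Let $\tau$ name a function from $\lambda$ to the ground model. We say that $p$ *reads* $\tau$ if $p$ forces:

> for every $\xi<\lambda$ there is a node $s\subseteq c$ of $p$ such that $p^s$ decides $\tau(\xi)$.

Subsets of $\lambda$ and partial functions $\lambda\rightharpoonup2$ are regarded here as functions into $\{0,1,\text{undefined}\}$. Taking unions of nodes, we may replace the single $\xi$ by any small set. By (P1), if $p$ reads a $P_A$-name, then so does $p{\restriction}A$.

Call $p$ *tame* if it reads $p(\alpha)$ for every $\alpha\in\operatorname{dom}p$.

**(P4)** Let $p\in G$ be tame. Then every pattern $t\subseteq c$ with $\operatorname{dom}t\subseteq\operatorname{dom}p\times\lambda$ is contained in a node $t'\subseteq c$ of $p$.

To see this, take a node $s\subseteq c$ such that $p^s$ decides $p(\alpha)(\xi)$ for all $(\alpha,\xi)\in\operatorname{dom}t$. Each decision is already made by $p^s{\restriction}u_\alpha$, and is either "undefined" or $t(\alpha,\xi)$. So $s\cup t$ is a node.

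## 4. Reading names

Given a ground-model sequence $(\alpha_i)_{i<\lambda}$ in $\mu$, with repetitions allowed, put
$$w_\delta=\{\alpha_i:i<\delta\},\qquad R_\delta=\{(\alpha,\xi):\alpha\in w_\delta,\ \xi<h_\alpha(\delta)\}.$$
The sets $R_\delta$ are small and increase with $\delta$. Define $s_\delta:R_\delta\to2$ as follows. For $\xi<\delta$, let $s_\delta(\alpha,\xi)=d_\delta(i,\xi)$, where $i$ is least with $\alpha_i=\alpha$. For $\delta\le\xi<h_\alpha(\delta)$, let $s_\delta(\alpha,\xi)=0$. These objects depend only on $(\alpha_i)_{i<\delta}$.

**Lemma 4.1.** For each such sequence and each ground-model club $D$, $P$ forces that $s_\delta\subseteq c$ for unboundedly many $\delta\in D$.

*Proof.* Let $r_0$ be any condition whose domain contains all the $\alpha_i$. We build a decreasing sequence $(r_j)_{j<\lambda}$, taking unions at limits.

Given $r_j$, choose $P_{u_\alpha}$-names $\dot C_{j,\alpha}$ for clubs witnessing $r_j(\alpha)\in S_{h_\alpha}$. Choose $r_{j+1}\le r_j$ and $b(j)<\lambda$ so that $r_{j+1}$ decides $c{\restriction}(w_j\times j)$ and forces
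$$\dot C_{k,\alpha}\cap(j,b(j))\ne\emptyset\qquad(k\le j,\ \alpha\in w_j).$$
Let $e(i,\xi)$ be the value eventually decided for $c(\alpha_i,\xi)$.

There are arbitrarily large limit ordinals $\delta\in D$ that are closed under $b$ and satisfy $e{\restriction}(\delta\times\delta)=d_\delta$. For such a $\delta$ and $\alpha\in w_\delta$, the condition $r_\delta{\restriction}u_\alpha$ forces $\delta\in\dot C_{k,\alpha}$ for all $k<\delta$. It therefore forces that $r_\delta(\alpha)$ is undefined throughout $[\delta,h_\alpha(\delta))$. Filling these intervals with zeros gives a condition below $r_0$ that forces $s_\delta\subseteq c$. ∎

**Lemma 4.2.** Let $A$ be closed, $p\in P_A$, and $\tau$ a $P_A$-name for a function from $\lambda$ to $V$. There is a tame $q\le p$ in $P_A$ that reads $\tau$. If $\lambda$ is inaccessible, we can also arrange that $q$ allows fewer than $\lambda$ values for each $\tau(\xi)$.

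*Proof.* We work in $P_A$ and may assume $\operatorname{dom}p\neq\emptyset$. Write $p''\le_Rp'$ if $p''\le p'$ and, for all $(\alpha,\xi)\in R$, the condition $p''{\restriction}u_\alpha$ forces
$$\xi\in\operatorname{dom}p''(\alpha)\Rightarrow\xi\in\operatorname{dom}p'(\alpha).$$

*One step.* Suppose $R\subseteq\operatorname{dom}p'\times\lambda$ is small, $s\in2^R$, and $r\le p'$ forces $s\subseteq c$. Define $p''$ on $\operatorname{dom}r$ by letting $p''(\alpha)$ name
$$\begin{cases}p'(\alpha)\cup r(\alpha){\restriction}(\lambda\setminus\operatorname{dom}s_\alpha)&\text{if }r{\restriction}u_\alpha\in G_{u_\alpha},\\ p'(\alpha)&\text{otherwise.}\end{cases}$$
By induction on the coordinates, $p''$ is a condition and $p''\le_Rp'$.

Moreover, for every $q\le_Rp''$, the pattern $s$ is a node of $q$ and $q^s\le r$. Indeed, suppose inductively that $q^s{\restriction}u_\alpha$ is a condition below $r{\restriction}u_\alpha$. By (P3), it forces $p''(\alpha)\cup s_\alpha=r(\alpha)$. It also forces that $q(\alpha)$ and $p''(\alpha)$ coincide on $\operatorname{dom}s_\alpha$. So it forces that $q(\alpha)\cup s_\alpha$ is a member of $S_{h_\alpha}$ extending $r(\alpha)$.

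*The fusion.* We build a decreasing sequence $(p_\delta)_{\delta<\lambda}$ with $p_0=p$, taking unions at limits. By bookkeeping, choose $\alpha_\delta\in\operatorname{dom}p_\delta$ so that $(\alpha_\delta)_{\delta<\lambda}$ enumerates $\bigcup_\delta\operatorname{dom}p_\delta$.

At stage $\delta$, let $\Sigma_\delta=2^{R_\delta}$ if $\lambda$ is inaccessible, and $\Sigma_\delta=\{s_\delta\}$ otherwise. Starting from $p_\delta$, treat the members $s$ of this small set in turn, taking unions at limits. If some extension of the current condition forces $s\subseteq c$, choose such an extension $r$ that also decides
$$\tau{\restriction}\delta\quad\text{and}\quad p_\delta(\alpha){\restriction}\delta\ \text{ for all }\alpha\in w_\delta,\tag{3}$$
and apply the one-step construction. Otherwise do nothing. The result is $p_{\delta+1}\le_{R_\delta}p_\delta$.

Let $q$ be the coordinatewise union of all the $p_\delta$. We check by induction on $\alpha$ that $q$ is a condition below each $p_\delta$. Work in a $P_{u_\alpha}$-extension below $q{\restriction}u_\alpha$, and choose clubs $C_j$ witnessing $p_j(\alpha)\in S_{h_\alpha}$. Let $\delta$ be a limit ordinal in their diagonal intersection, with $\alpha\in w_\delta$. Then $p_\delta(\alpha)=\bigcup_{j<\delta}p_j(\alpha)$ is undefined throughout $[\delta,h_\alpha(\delta))$. No later step adds a value there. Hence $q(\alpha)\in S_{h_\alpha}$.

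Now suppose $q\in G$, $s\in\Sigma_\delta$ and $s\subseteq c$. When $s$ was treated, the current condition had an extension forcing $s\subseteq c$, namely one in $G_A$. So $s$ is a node of $q$, and $q^s$ decides the objects in (3). Also, $q$ forces $q(\alpha){\restriction}\delta=p_\delta(\alpha){\restriction}\delta$ for $\alpha\in w_\delta$. By Lemma 4.1, $q$ is tame and reads $\tau$.

If $\lambda$ is inaccessible, then $c{\restriction}R_\delta\in\Sigma_\delta$ for every $\delta$. So $q$ allows at most $|\Sigma_\delta|<\lambda$ values for $\tau{\restriction}\delta$. ∎

A *code over* $a\in[\mu]^{\le\lambda}$ is a set of pairs $(s,\xi)$, where $s$ is a pattern with domain in $a\times\lambda$ and $\xi<\lambda$. It names the set of those $\xi$ that are paired with some $s\subseteq c$. We regard it as a $P_A$-name for every closed $A\supseteq a$. There are $2^\lambda=\lambda^+$ codes over $a$.

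If $p$ reads $\dot x\subseteq\lambda$, then $p$ forces that $\dot x$ is named by the code
$$\{(s,\xi):s\text{ is a node of }p\text{ and }p^s\Vdash\xi\in\dot x\}.$$
So every subset of $\lambda$ in $V[G_A]$ is named by a code over some $a\in[A]^{\le\lambda}$. The same applies to subsets of $\lambda\times2$.

**Lemma 4.3.** $P$ is $\lambda^{++}$-cc, preserves cofinalities, and forces $2^\lambda=\mu$.

*Proof.* If $p$ is tame, then $p{\restriction}u_\alpha$ reads $p(\alpha)$. So it forces that $p(\alpha)$ is named by a code over $\operatorname{dom}p\cap u_\alpha$. By induction on the coordinates, the domain and these codes determine $p$ up to equivalence. Thus there are at most $\lambda^+$ inequivalent tame conditions with a given domain. In particular, $P_A$ has a dense subset of size at most $\lambda^+$ when $|A|\le\lambda^+$.

Let $\mathcal A$ be a maximal antichain of $P$. By $(\dagger)$, there is a closed $A$ of size at most $\lambda^+$ such that every tame condition in $P_A$ is compatible with a member of $\mathcal A\cap P_A$. Then $\mathcal A\cap P_A$ is predense in $P_A$, and hence in $P$. So $\mathcal A\subseteq P_A$ and $|\mathcal A|\le\lambda^+$.

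A condition has at most $\lambda$ nodes. Hence Lemma 4.2 shows that every $\lambda$-sequence of ordinals in $V[G]$ is covered by a ground-model set of size $\lambda$. Together with (P2) and the chain condition, this gives preservation of all cofinalities.

There are $\mu^\lambda=\mu$ codes, so $2^\lambda\le\mu$ in $V[G]$. Conversely, let $\alpha<\beta$ and $\beta\in\operatorname{dom}p$. Strengthen $p{\restriction}\beta$ to decide some $\xi\notin\operatorname{dom}p(\beta)$ and the value $c_\alpha(\xi)$. Then give $c_\beta(\xi)$ the opposite value. Thus the $c_\alpha$ are pairwise distinct. ∎

The next lemma lets us replace an arbitrary extension of a condition by one of its $\lambda$ many nodes.

**Lemma 4.4.** Suppose $q$ is tame, reads $\dot x\subseteq\lambda$, and forces that $\dot x$ is small. For every node $t$ of $q$, there are a node $s\supseteq t$ and $\gamma<\lambda$ such that $q^s\Vdash\dot x\subseteq\gamma$.

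*Proof.* Suppose not. Then for every node $s\supseteq t$ and every $\delta<\lambda$, some node $s'\supseteq s$ satisfies $q^{s'}\Vdash\dot x\not\subseteq\delta$. To find it, take a generic containing $q^s$ in which $\dot x$ has an element $\eta\ge\delta$. Add to $s$ a node contained in $c$ that decides $\eta\in\dot x$.

Let $(\alpha_i)_{i<\lambda}$ enumerate $\operatorname{dom}q$; the case of empty domain is trivial. Call $\delta$ *active* if $s_\delta\cup t$ is contained in a node of $q$. For each active $\delta$, choose a node $t^\delta\supseteq s_\delta\cup t$ with $q^{t^\delta}\Vdash\dot x\not\subseteq\delta$. Put $v^\delta=t^\delta\setminus s_\delta$, so that $\operatorname{dom}v^\delta\cap R_\delta=\emptyset$.

Let $D$ be the club of $\varepsilon$ such that $\operatorname{dom}t^\delta\subseteq w_\varepsilon\times\varepsilon$ for all active $\delta<\varepsilon$. The patterns $v^\delta$, for active $\delta\in D$, have pairwise disjoint domains. If $\varepsilon\in D$ and $\alpha\in w_\varepsilon$, none of these domains meets $\{\alpha\}\times[\varepsilon,h_\alpha(\varepsilon))$. For $\delta<\varepsilon$ this follows from the definition of $D$. For $\delta\ge\varepsilon$ it follows from $R_\varepsilon\subseteq R_\delta$.

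For $\alpha\in\operatorname{dom}q$, let $r(\alpha)$ be a $P_{u_\alpha}$-name for
$$q(\alpha)\cup t_\alpha\cup\bigcup\{v^\delta_\alpha:\delta\in D\text{ is active and }t^\delta{\restriction}u_\alpha\subseteq c\}.$$
We check by induction that $r$ is a condition below $q^t$. Suppose $r{\restriction}u_\alpha\in G_{u_\alpha}$. For each $\delta$ that contributes to the union, $q^{t^\delta}{\restriction}u_\alpha\in G_{u_\alpha}$. So $t^\delta_\alpha$ is compatible with $q(\alpha)$, and it contains $t_\alpha$. By the preceding paragraph, $r(\alpha)$ is a function with domain in $\mathcal I_{h_\alpha}$.

Let $r\in G$. By Lemma 4.1, $s_\delta\subseteq c$ for unboundedly many $\delta\in D$. Each such $\delta$ is active, by (P4). We show by induction on $\alpha$ that $t^\delta_\alpha\subseteq c_\alpha$. If $t^\delta{\restriction}u_\alpha\subseteq c$, then $v^\delta_\alpha\subseteq r(\alpha)\subseteq c_\alpha$, and the rest of $t^\delta_\alpha$ comes from $s_\delta$.

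Thus $q^{t^\delta}\in G$ for unboundedly many $\delta$. So $\dot x[G]$ is unbounded, a contradiction. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** Let $h\in H\cap V$. Then $P$ forces that every lifting is trivial on $X(h,C)$ for some club $C$.

*Proof.* Suppose $p_*$ forces that $\dot\pi$ is a counterexample.

**Step 1: reflection.** Choose names $\dot\rho$ and $\dot\zeta$ for maps $\mathcal P(\lambda)\to\mathcal P(\lambda)$ such that $p_*$ forces the following.

- $\dot\rho$ lifts the inverse of the automorphism lifted by $\dot\pi$.
- If $x$ represents, under a fixed pairing, a partial function $g$ and a club $C$, then $\dot\zeta(x)$ witnesses that $g$ does not induce $\dot\pi$ on $X(h,C)$.

Every name for a subset of $\lambda$ is read by all members of some maximal antichain, which has size at most $\lambda^+$. The name is then equivalent to a $P_A$-name, for every closed $A$ containing the domains of these conditions.

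Let $\Gamma(a)$ be the union of $\operatorname{dom}p_*$ and all these domains for the names $\dot\pi(\tau)$, $\dot\rho(\tau)$, $\dot\zeta(\tau)$, where $\tau$ ranges over the codes over $a$. Take $\beta$ as in $(\dagger)$ and put $A=u_\beta$. So $h_\beta=h$ and $p_*\in P_A$.

The restrictions of the three maps to $\mathcal P(\lambda)\cap V[G_A]$ have $P_A$-names. Hence $p_*$ forces in $P_A$:

$(*)$ The restriction of $\dot\pi$ is a lifting, and it is not trivial on any $X(h,C)$.

We also write $\pi$ for this restriction.

**Step 2: the family $T$.** Choose a tame $p\le p_*$, with $\beta\in\operatorname{dom}p$, that reads $\dot y=\dot\pi(c_\beta)$. Let $\dot C$ be a $P_A$-name for a club such that $p{\restriction}A$ forces $\operatorname{dom}p(\beta)\cap X(h,\dot C)=\emptyset$.

For any $P_A$-generic $G_A$ containing $p{\restriction}A$, make the following definitions in $V[G_A]$:
$$X=X(h,C),\qquad\mathcal I=\mathcal I_h\cap\mathcal P(X),$$
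$$T=\{t:t\text{ is a node of }p\text{ and }t{\restriction}A\subseteq c\},$$
$$x_t=t_\beta{\restriction}X,\qquad y_t=\{(\eta,i):p^t\Vdash_P\dot y(\eta)=i\}.$$
The forcing relation in the last line is that of $V$. We verify the hypotheses of Proposition 2.3 in $V[G_A]$. This will contradict $(*)$.

Clearly $|T|\le\lambda$, both assignments are monotone, and $\emptyset\in T_z$ for every $z$.

**Step 3: prescribing part of $c_\beta$.** Suppose $q\in P_A$, $q\le p{\restriction}A$, and $\dot z$ is a $P_A$-name with $q\Vdash p(\beta)\cup\dot z\in S_h$. Let $p[q,\dot z]$ equal $q$ on $A$, equal $p(\beta)\cup\dot z$ at $\beta$, and equal $p$ elsewhere. Since $u_\beta=A$, this is a condition below $p$. By (P3), it belongs to $G$ exactly when $p,q\in G$ and $\dot z[G]\subseteq c_\beta$.

**(S1)** If $t$ is a node of $p$, and $q$ forces that $t{\restriction}A\subseteq c$ and that $t_\beta$ is compatible with $\dot z$, then $t$ is a node of $p[q,\dot z]$.

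One shows by induction on the coordinates that $p[q,\dot z]^t$ is a condition below $p^t$. On $A$, use (P3). At $\beta$, the function $t_\beta$ is forced to be compatible with both $p(\beta)$ and $\dot z$. At the other coordinates, use that $p^t$ is a condition.

**(S2)** Let $N\in\mathcal I$ and $z\in2^N\cap V[G_A]$. A node $t$ of $p$ belongs to $T_z$ if and only if $G_A$ extends to a $P$-generic $G$ with $p\in G$, $z\subseteq c_\beta$ and $t\subseteq c$.

The "if" direction is immediate. Conversely, note that $p(\beta)\cup z\in S_h$. Choose a name $\dot z$ and a condition $q\in G_A$ satisfying the hypotheses of (S1). The restriction of $p[q,\dot z]^t$ to $A$ lies in $G_A$, so (P1) applies.

Property (R1) now follows. Given $t\in T_z$ and a small $E$, take $G$ as in (S2). By (P4), and because $p$ reads $\dot y$, there is a node $t'$ of $p$ with $t\subseteq t'\subseteq c$, $E\subseteq\operatorname{dom}t'_\beta$ and $E\subseteq\operatorname{dom}y_{t'}$. This $t'$ belongs to $T_z$.

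**Step 4: property (R2).** Suppose that some $q\le p{\restriction}A$ in $P_A$ forces that $\dot N\in\mathcal I$, $\dot z\in2^{\dot N}$ and $t\in T_{\dot z}$ form a counterexample to (R2). By Step 1, $\dot\pi(\dot z)$ and $\dot\pi(\dot N)$ may be taken to be $P_A$-names. By Lemma 4.2, we may assume that $q$ is tame and reads these two names, as well as the partial function $\dot z$. Put $r=p[q,\dot z]$.

We claim that $r$ reads every name that is read by $q$ or by $p$. For $q$, this holds because $q=r{\restriction}A$. For $p$, let $r\in G$ and let $s\subseteq c$ be a node of $p$. By (P4), and because $q$ reads $\dot z$, there is a node $v\subseteq c$ of $q$ such that $s{\restriction}A\subseteq v$ and $q^v$ decides $\dot z{\restriction}\operatorname{dom}s_\beta$. The decided function is compatible with $s_\beta$, since both are contained in $c_\beta$. By (S1), $s$ is a node of $p[q^v,\dot z]=r^v$. So $s\cup v\subseteq c$ is a node of $r$, and $r^{s\cup v}\le p^s$. This proves the claim.

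It follows that $r$ is tame and reads
$$\dot x=\bigl(\dot y\mathbin\triangle\dot\pi(\dot z)\bigr)\cap\dot\pi(\dot N).$$
Since $r$ forces $c_\beta{\restriction}\dot N=\dot z$, it forces that $\dot x$ is small. By (S1), $t$ is a node of $r$. Lemma 4.4 gives a node $s\supseteq t$ of $r$ and $\gamma<\lambda$ such that
$$r^s\Vdash\dot x\subseteq\gamma.$$

Take a generic $G$ containing $r^s$, and evaluate $N$, $z$ and $T$ in $V[G_A]$. By (P4), there is a node $t'$ of $p$ with
$$s{\restriction}\operatorname{dom}p\subseteq t'\subseteq c.$$
Then $t\subseteq t'\in T_z$. We show that $t'$ and $\gamma$ witness (R2).

Let $t'\subseteq t''\in T_z$. By (S2), the same $G_A$ extends to a generic $G'$, with generic function $c'$, such that $p\in G'$, $z\subseteq c'_\beta$ and $t''\subseteq c'$. As $q\in G_A$, we have $r\in G'$. We also have $s\subseteq c'$: the domain of $r$ is contained in $A\cup\operatorname{dom}p$, the functions $c$ and $c'$ agree on $A$, and $s{\restriction}\operatorname{dom}p\subseteq t''$.

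So $r^s\in G'$. The values of $\dot\pi(\dot z)$ and $\dot\pi(\dot N)$ depend only on $G_A$. Hence $\dot y[G']$ agrees with $\pi(z)$ on $\pi(N)\setminus\gamma$. Since $y_{t''}\subseteq\dot y[G']$, property (R2) holds for $N,z,t$ in $V[G_A]$. This contradicts $q\in G_A$.

All hypotheses of Proposition 2.3 are now verified. So in $V[G_A]$ the lifting $\pi$ is trivial on $X(h,C)$, contradicting $(*)$. ∎

**Proof of Theorem A.** By (P2) and Lemma 4.3, it remains to show that every lifting in $V[G]$ is trivial on $\lambda$.

Suppose $\lambda$ is inaccessible. By the last clause of Lemma 4.2, every $h\in H^{V[G]}$ is bounded pointwise by some $h'\in H\cap V$. Since $X(h,C)\subseteq X(h',C)$, Proposition 5.1 shows that every lifting satisfies the hypothesis of Lemma 2.4 in $V[G]$. So every lifting is trivial.

Otherwise, $2^\theta\ge\lambda$ for some $\theta<\lambda$. By Proposition 5.1, every lifting is trivial on some large set, and Lemma 2.5 finishes the proof. ∎
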